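\documentclass[11pt]{article}
\usepackage{mathpazo}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist{nosep,leftmargin=*}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\OPT}{\textsc{Opt}}
\newcommand{\cost}{\operatorname{Cost}}
\newcommand{\stock}{\operatorname{stock}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\cS}{\mathcal{S}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A Short Proof of the Polylogarithmic Bound for\\ Stochastic Online Sorting and TSP}
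\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{Online Sorting}, $n$ numbers from $[0,1]$ arrive one at a time, and each must be written permanently into a free cell of an array of length $n$. The cost is the total distance between the contents of neighboring cells. \emph{Online TSP} is the same problem for points of $[0,1]^d$. For independent uniform inputs, both problems admit a competitive ratio of $O(\log^2 n)$ with high probability (Kalavas, Platanos and Tolias; STACS 2026). We give a short, self-contained proof of both results. We label each cell with a region of the domain before it is used, and compare the final array with the sequence of labels. It then does not matter when a cell is filled, or which point of the current region fills it. Feasibility follows from one Chernoff bound and a one-step induction, and the cost bound follows from the triangle inequality. No adversarial algorithm is used as a subroutine. The same argument covers every dimension, with absolute constants, and gives the ratio $O(\log^{1/d} n)$ for $d\ge2$.
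\end{abstract}

\section{Introduction}

An instance of the \emph{Online Sorting Problem} is a stream $x_1,\dots,x_n\in[0,1]$, to be stored in an array $A$ with $n$ cells. Each element must be given an empty cell before the next one is seen, and it can never be moved. The algorithm pays $\cost(A)=\sum_{i=1}^{n-1}|A[i+1]-A[i]|$. Aamand, Abrahamsen, Beretta and Kleist~\cite{AABK} posed the problem and showed that the best deterministic competitive ratio is $\Theta(\sqrt n)$. Abrahamsen, Bercea, Beretta, Klausen and Kozma~\cite{ABBKK} extended the lower bound to randomized algorithms.

\subparagraph*{Stochastic Online Sorting.}
Much better is possible when the elements are independent and uniform in $[0,1]$. The first bound in this model was $\widetilde O(n^{1/4})$~\cite{ABBKK}. Polylogarithmic bounds were then found independently by Hu~\cite{Hu} and by Kalavas, Platanos and Tolias~\cite{KPT}. The latter obtain cost $O(\log^2 n)$ \emph{with high probability}, which here, as there, means with probability at least $1-1/n$.

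\subparagraph*{Online TSP.}
If the elements are points of $[0,1]^d$ and distances are Euclidean, the array describes a path through the input~\cite{ABBKK}. The benchmark $\OPT$ is the length of the shortest such path. The worst-case ratio is again $\Theta(\sqrt n)$, by a result of Bertram~\cite{Ber}. For independent uniform points, the ratio $O(\log^2 n)$ holds with high probability in every dimension~\cite{KPT}.

\subsection{Our Contributions}

We reprove the two main guarantees of~\cite{KPT}, using a simplified deterministic algorithm and a different way of accounting for its cost. The only outside result we use is the Chernoff bound. All hidden constants are absolute, and in particular independent of $d$. We assume $n\ge3$, since otherwise every placement is optimal.

\begin{restatable}{theorem}{sorting}\label{thm:sorting}
On $n$ independent uniform elements of $[0,1]$, Algorithm~\ref{alg:main} has cost $O(\log^2 n)$ with probability at least $1-1/n$.
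\end{restatable}

\begin{restatable}{theorem}{tsp}\label{thm:tsp}
For every $d\ge1$, on $n$ independent uniform points of $[0,1]^d$, Algorithm~\ref{alg:main} has cost $O(\log^2 n)\cdot\OPT$ with probability at least $1-1/n$. For $d\ge2$, the factor $O(\log^2n)$ can be replaced by $O(\log^{1/d}n)$.
\end{restatable}

\subparagraph*{Subsequent Work.}
Several results have appeared since~\cite{KPT}. Hermansen~\cite{Her} achieves the expected ratio $O(\log n)$ for sorting, matching a lower bound of Hu~\cite{Hu}, and a constant ratio for $d\ge2$. A bound on the expectation does not by itself give the high-probability statements above. Platanos and Tolias~\cite{PT} prove the ratio $O(\log^2 n)$ with high probability for sorting an arbitrary input presented in random order, and Fan and Kang~\cite{FK} improve this to the optimal $O(\log n)$. These two results imply Theorem~\ref{thm:sorting}, but their algorithms must also learn a partition of the values from the stream. Our contribution is the simplicity of the proof, not a better bound for sorting.\footnote{Our account of \cite{Her} and \cite{FK} rests on summaries and excerpts rather than the full texts, so individual steps below may have counterparts there.}

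\subsection{Technical Overview}

\subparagraph*{The Bound for Stochastic Online Sorting.}
We keep the outline of~\cite{KPT}. There are $O(\log n)$ phases of halving length. Each phase divides the domain into blocks of equal probability and uses fresh cells to give all blocks the same number of empty cells. Between phases, blocks merge in pairs. Hu~\cite{Hu} independently introduced this kind of adaptive allocation and merging.

The difficulty lies in the cells that a phase leaves empty. In~\cite{KPT}, and also in~\cite{PT}, such a cell keeps waiting for a point of its original block. One must then prove that all these cells are filled before the next phase ends. In~\cite{KPT} this requires comparing the random overflow and completion times of overlapping balls-into-bins processes. Hu instead introduces special ``dampening'' buffers to merge blocks.

We remove this requirement. When two blocks merge, their empty cells are pooled, and any point of the merged block may take any of them. A cell may thus stay empty for many phases and finally receive a point far from its neighbors. We charge this to the \emph{point}. Since blocks are nested, the point and the label of its cell both lie in the block that is current when the point arrives. A phase with $2^k$ blocks has $O(2^k\log n)$ points, each charged $2^{-k}$, so it costs $O(\log n)$ whatever the age of the cells it fills. The labels are cheap to traverse, since each phase writes its labels in sorted order.

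All that remains is to ensure that no pool runs dry. If every block starts a phase with $C$ cells and receives between $C/2$ and $C$ points, then every point finds a cell, and two merging blocks have at most $C$ cells left between them. This is the whole induction. It works with $C=\Theta(\log n)$, which is small enough that no placement rule is needed inside a block.

\subparagraph*{Extension to Stochastic Online TSP.}
Our cost bound depends on the domain only through the sum of the diameters of the blocks. For the cube, this sum is a geometric series. We compare it with a lower bound on $\OPT$ obtained from a union bound over the $n!$ orders. This replaces the Beardwood--Halton--Hammersley theorem, the concentration inequality for tour lengths, the traversal through adjacent blocks, Bertram's algorithm, and the separate argument for large $d$, all of which are used in~\cite{KPT}.

\subsection{Other Related Work}

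\subparagraph*{Phases and Buckets.}
Phase boundaries fixed in advance appear in~\cite{PT}. That paper also notes, referring to \cite{KPT,Her}, that logarithmic buckets combined with the adversarial subroutine of~\cite{AABK} give the ratio $O(\log^{3/2}n)$. Phases that fill about three quarters of their cells, as ours do, appear in~\cite{Her}.

\subparagraph*{Tours and Partitions.}
Visiting the parts of a recursive partition in order is a classical way to build short tours~\cite{Karp,PB}. Comparing a path with a path through nearby representatives is also standard, and \cite{PT} uses it to reduce Online TSP to sorting. The growth rate of $\OPT$ is due to Beardwood, Halton and Hammersley~\cite{BHH}. Our lower bound on it is a routine first-moment calculation.

\section{General Algorithmic Framework}

Let the points be drawn independently from a distribution on a bounded metric space $(\cS,\dist)$, and let $\cost(A)=\sum_{i<n}\dist(A[i],A[i+1])$.

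\subsection{Algorithm Description}

\subparagraph*{Initialization.}
Let $\ell\ge0$ be the least integer with $n/2^\ell<200\ln n$, and put
\[
\mu=n/2^\ell,\qquad C=\floor{4\mu/3}.
\]
If $\ell\ge1$, then $\mu\ge100\ln n$ by minimality. In all cases $\ell\le\log_2n$ and $\ell\le\mu$.

\begin{definition}
A \emph{hierarchy} is a complete binary tree of depth $\ell$ whose nodes, called \emph{blocks}, are subsets of $\cS$. The root is $\cS$, every internal block is the disjoint union of its left and right children, and every block of depth $k$ has probability $2^{-k}$. The \emph{weight} of the hierarchy is $W=\sum_Q\diam(Q)$, where the sum is over all blocks.
\end{definition}

\subparagraph*{Phases.}
The algorithm is given a hierarchy. Before a cell is used, it receives a permanent \emph{label}, which is a block. At any moment, we write
\[
\stock(Q)=\{\text{empty cells whose label is $Q$ or a descendant of $Q$}\}.
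\]
Phases are numbered downwards, so that phase $k$ works with the $2^k$ blocks of depth $k$.

\begin{algorithm}[ht]
\caption{Label and Refill}\label{alg:main}
\For{$k=\ell-1,\ell-2,\dots,0$}{
  \ForEach{block $Q$ of depth $k$, from left to right}{
    \lWhile{$|\stock(Q)|<C$}{give the label $Q$ to the leftmost unlabeled cell}
  }
  \For{each of the next $\floor{\mu2^k}$ points $x$}{
    place $x$ in the leftmost cell of $\stock(Q)$, where $Q\ni x$ has depth $k$\;
  }
}
give the label $\cS$ to all unlabeled cells\;
place each remaining point in the leftmost empty cell\;
\end{algorithm}

We call lines 2--3 the \emph{refill} and lines 6--7 the \emph{final phase}. The algorithm \emph{fails} if the cell requested in line 3 or line 5 does not exist. In that case it completes the array arbitrarily.

\subparagraph*{Number of Empty Cells.}
At most $\sum_{j=k+1}^{\ell-1}\mu2^j=n-2\mu2^k$ points precede phase $k$, so this phase starts with at least $2\mu2^k$ empty cells. The final phase handles $n-\sum_{k<\ell}\floor{\mu2^k}\le\mu+\ell\le2\mu$ points.

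\subsection{Probability of Failure}

Call the input \emph{balanced} if, for every $k<\ell$, every block of depth $k$ contains at least $C/2$ and at most $C$ of the points of phase $k$. The phases have fixed lengths, so this is a property of the input alone. Each of these counts is binomial with mean about $3C/4$, and the Chernoff bound gives the following (see Appendix~\ref{app:balanced}).

\begin{lemma}\label{lem:balanced}
The input is balanced with probability at least $1-1/(2n)$.
\end{lemma}

\begin{lemma}\label{lem:feasible}
Algorithm~\ref{alg:main} does not fail on a balanced input.
\end{lemma}

\begin{proof}
We show by induction that, when phase $k$ begins, every block of depth $k$ has at most $C$ cells in stock. In the first phase all stocks are empty.

Suppose the claim holds for phase $k$. All labels so far have depth at least $k$, so the stocks of depth $k$ partition the labeled empty cells. The refill never takes a stock above $C$. Hence at most $C2^k<2\mu2^k$ empty cells are labeled at any time during the refill, and an unlabeled cell is always available. After the refill, each stock has exactly $C$ cells.

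Each block now receives at most $C$ points, so every point finds a cell. It receives at least $C/2$ points, so at most $C/2$ cells remain in its stock. When phase $k-1$ begins, the stock of a block of depth $k-1$ is the union of the stocks of its two children, and so has at most $C$ cells.
\end{proof}

\subsection{Cost Analysis}

\begin{lemma}\label{lem:cost}
On a balanced input, $\cost(A)\le9\mu W$.
\end{lemma}

\begin{proof}
Fix one representative point in each block, and let $a_i$ be the representative of the label of cell $i$. By the triangle inequality,
\[
\cost(A)\;\le\;2\sum_{i=1}^{n}\dist(A[i],a_i)\;+\;\sum_{i=1}^{n-1}\dist(a_i,a_{i+1}).
\]
We bound the two sums in turn, using $\diam(\cS)\le W$.
\begin{itemize}
\item \textbf{From points to labels.} If $A[i]$ was placed in line 5 using the block $Q$, then both $A[i]$ and $a_i$ lie in $Q$. Each block is used in this way at most $C$ times, so these points contribute at most $CW$. The final phase contributes at most $2\mu\diam(\cS)$. The first sum is therefore at most $(C+2\mu)W\le\frac{10}{3}\mu W$.

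\item \textbf{Between labels.} The cells labeled in one phase form a contiguous segment, whose labels have the same depth and appear in left-to-right order. When two consecutive labels in the segment differ, charge the step to their lowest common ancestor $R$. The step costs at most $\diam(R)$, and it passes from the left subtree of $R$ to the right one, which happens at most once in the segment. So each of the $\ell$ refills contributes at most $W$, and the segment labeled in line 6 contributes nothing. There are at most $\ell$ steps between segments, each costing at most $\diam(\cS)$. The second sum is therefore at most $2\ell W\le2\mu W$.
\end{itemize}
Altogether, $\cost(A)\le(\frac{20}{3}+2)\mu W\le9\mu W$.
\end{proof}

\section{Stochastic Online Sorting}

Let $\cS=[0,1]$, and obtain the children of a block by cutting it at its midpoint. The midpoint itself goes to the right child.

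\sorting*

\begin{proof}
The blocks of each depth have total length $1$, so $W=\ell+1$. By Lemmas~\ref{lem:balanced}--\ref{lem:cost}, with probability at least $1-1/(2n)$ the cost is at most $9\mu(\ell+1)=O(\log^2n)$.
\end{proof}

\begin{remark}
The same cost bound holds for any known distribution on $[0,1]$ without atoms. Cutting each block at its conditional median again gives $W=\ell+1$.
\end{remark}

\section{Stochastic Online TSP}

Now let $\cS=[0,1]^d$ with the Euclidean distance.

\tsp*

\subsection{Domain Partitioning}

As in~\cite{KPT}, we halve along the coordinates in cyclic order: a block of depth $k$ is cut at the midpoint of coordinate $1+(k\bmod d)$. By depth $k$, every side has been halved at least $\floor{k/d}$ times, so the diameter of a block is at most $2\sqrt d\,2^{-k/d}$. For $d\ge2$ we have $2^{1-1/d}\ge\sqrt2$, and hence
\begin{equation}\label{eq:weight}
W\;\le\;2\sqrt d\sum_{k=0}^{\ell}2^{k(1-1/d)}\;\le\;\frac{2\sqrt d\;2^{\ell(1-1/d)}}{1-2^{-1/2}}\;\le\;8\sqrt d\,(n/\mu)^{1-1/d}.
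\end{equation}

\subsection{Cost Analysis}

\subparagraph*{Estimating the Optimal Cost.}
The following bound holds for all $d\ge1$ and $n\ge3$. It is proved in Appendix~\ref{app:opt}.

\begin{lemma}\label{lem:opt}
With probability at least $1-1/(2n)$, we have $\OPT\ge\frac1{30}\sqrt d\,n^{1-1/d}$.
\end{lemma}

\subparagraph*{Putting Everything Together.}

\begin{proof}[Proof of Theorem~\ref{thm:tsp}]
With probability at least $1-1/n$, the input is balanced and the bound of Lemma~\ref{lem:opt} holds. Assume both, so that $\cost(A)\le9\mu W$. If $d=1$, then $W=\ell+1$ and $\OPT\ge1/30$, which gives the ratio $O(\log^2n)$. If $d\ge2$, then \eqref{eq:weight} gives
\[
\frac{\cost(A)}{\OPT}\;\le\;\frac{72\,\mu\sqrt d\,(n/\mu)^{1-1/d}}{\frac1{30}\sqrt d\,n^{1-1/d}}\;=\;2160\,\mu^{1/d}\;=\;O(\log^{1/d}n).\qedhere
\]
\end{proof}

\begin{remark}
The theorem also holds for closed tours. Closing the path adds at most $\diam(\cS)\le W$ to the cost of the algorithm, and cannot decrease $\OPT$.
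\end{remark}

\section{Conclusion and Open Directions}

Charging each point against the label of its cell separates the two parts of the analysis. Probability is needed only to control how many points each block receives, and geometry enters the algorithm's cost only through the weight $W$. For sorting, the resulting bound is a factor $\log n$ above the optimal one~\cite{FK}. Can that factor be removed with a proof of the same length? Our induction needs every block to be balanced, which forces $C=\Omega(\log n)$, so such a proof would have to let some blocks overflow.

\appendix

\section{Deferred Proofs}

\subsection{Proof of Lemma~\ref{lem:balanced}}\label{app:balanced}

\begin{proof}
We use the Chernoff bound in the following form~\cite[Corollary~4.6]{MU}: if $X$ is binomial with mean $m$ and $0<\varepsilon<1$, then $\mathbb P[|X-m|\ge\varepsilon m]\le2e^{-\varepsilon^2m/3}$.

There is nothing to prove if $\ell=0$, so let $\ell\ge1$ and thus $\mu\ge100\ln n$. The number $X$ of points of phase $k$ in a given block of depth $k$ is binomial with mean $m=\floor{\mu2^k}/2^k\in(\mu-1,\mu]$. In particular, $m\ge96\ln n$. If the integer $X$ lies outside $[C/2,C]$, then $|X-\mu|>\mu/3$, and so $|X-m|>\mu/3-1\ge m/4$. This has probability at most $2e^{-m/48}\le2/n^2$. A union bound over fewer than $2^\ell=n/\mu\le n/4$ blocks completes the proof.
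\end{proof}

\subsection{Proof of Lemma~\ref{lem:opt}}\label{app:opt}

\begin{proof}
Let $\lambda=2e^2n^{1/d}$. For any fixed $y$ and a uniform point $x\in[0,1]^d$,
\[
\mathbb E\big[e^{-\lambda\|x-y\|_1}\big]\le\int_{\mathbb R^d}e^{-\lambda\|z\|_1}\,dz=(2/\lambda)^d=e^{-2d}/n.
\]
Fix a permutation of the indices, and let $L$ be the $\ell_1$-length of the path that visits the points in this order. Integrating out the points from last to first gives $\mathbb E[e^{-\lambda L}]\le(e^{-2d}/n)^{n-1}$. By Markov's inequality,
\[
\mathbb P\big[L\le d(n-1)/\lambda\big]\le(e^{-d}/n)^{n-1}.
\]
There are $n!\le n^{n-1}$ permutations. Hence, except with probability $e^{-d(n-1)}\le1/(2n)$, every path through the points has $\ell_1$-length greater than $d(n-1)/\lambda$. Since $\|z\|_2\ge\|z\|_1/\sqrt d$, we then have
\[
\OPT\ge\frac{\sqrt d\,(n-1)}{2e^2n^{1/d}}\ge\frac{\sqrt d\,n^{1-1/d}}{30}.\qedhere
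\]
\end{proof}

\end{document}
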